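# Construction of spherically averaged electron potentials transferable to any order in the anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme is given for building the spherically averaged potential of an atom from precalculated reference systems, with an error of any prescribed order in the anisotropy of its surroundings. The references share the neutral-sphere radius of the atom and are mixed so as to reproduce the rotational invariants of the multipoles on that sphere. We treat Kohn–Sham theory at positive temperature, with local pseudopotentials and weak exchange and correlation. Matching the invariants up to degree $p$ is proved to leave an error of order $p+1$, apart from the omitted multipoles and a term exponentially small in $1/\hbar$. The scheme of Stokbro *et al.* is the lowest member of this hierarchy. For zero-temperature Thomas–Fermi theory with point nuclei we obtain second- and third-order bounds with explicit constants, valid for any anisotropy, and show that the matching conditions at these orders are necessary. The potential shifts between inequivalent atoms are obtained with the same accuracy as the radial variation.

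---

The total energy of density-functional theory can be made stationary in both the density and the potential [1], so a good transferable potential can replace the self-consistency loop. Stokbro, Chetty, Jacobsen, and Nørskov [2] proposed to take the spherical potential of an atom from a bulk crystal with the same neutral-sphere (NS) radius. For six silicon and aluminum systems they found r.m.s. errors of 0.03–0.24 eV after aligning the mean potentials, and they estimated the mean potentials by a separate superposition of densities. Their criterion is empirical and contains no means of reducing the remaining error. The purpose of this report is to determine that error and to construct a scheme which removes it order by order.

Transferable potentials have since been obtained by averaging over crystal structures [3] and by machine learning [4], with their accuracy established by numerical tests. Average-atom models have been derived by dropping the couplings between cells [5]. Rigorous work has established exponential screening in Thomas–Fermi–von Weizsäcker theory and, for small defects, in finite-temperature Hartree theory [6]. It has also given convergent body-order approximations for tight-binding models [7]. These results describe an atom through all its neighbors within a cutoff that grows with the required accuracy. Here the surroundings enter only through numbers defined on the atom's own neutral sphere, and the screening length need not be short. We know of no earlier error bound for such a description. The use of rotational invariants is borrowed from the theory of interatomic potentials [8], and the weighted norms in the proof from center-manifold theory [9].

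We set $2m=k_B=1$, measure energies from the Fermi level in a fixed unit, and let $n$ denote $4\pi e^2$ times the electron density. With $-\phi$ the electrostatic energy of an electron, the Kohn–Sham equations at temperature $T>0$ are

$$
\nabla^2\phi=n-n_{ion},\qquad v=-\phi+v_{xc}(n),\qquad n(x)=\lambda\hbar^3 f_T(-\hbar^2\nabla^2+v)(x,x). \tag{1}
$$

Here $f_T$ is the Fermi function, $\lambda=8\pi e^2/\hbar^3$, and $n_{ion}$ is the bounded charge which generates the local pseudopotential. The atom is at the origin, $r=|x|$, and a bar denotes the spherical average. By Gauss's law the NS radius $s$ satisfies $\bar\phi'(s)=0$. We make three assumptions.

(i) Out to a radius $d>s$, $n_{ion}$ is the same spherical function in all the systems compared. Beyond $d$ it is arbitrary.

(ii) The potentials are continuous, with $|\phi|,|v|\le A$ everywhere.

(iii) The function $v_{xc}$ is analytic and smaller than a threshold fixed by $A$, $T$, and $\lambda$. The precise condition is given after Eq. (14).

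Constants $C$ depend only on $A,T,\lambda,s,d$, and not on $\hbar$. The limit $\hbar\to0$ at fixed $\lambda$ and $T$ is the Thomas–Fermi scaling of heavy ions. In this limit the local exchange potential is $O(\hbar^2)$ and satisfies (iii).

To define the scheme we expand the potential on the neutral sphere in real spherical harmonics of unit mean square,

$$
\phi(s\hat x)=\bar\phi(s)+\sum_{l\ge1,\,m}a_{lm}Y_{lm}(\hat x),\qquad I_l=\sum_m a_{lm}^2 . \tag{2}
$$

We choose a cutoff $L$ and a degree $p$, and write $a$ for the multipoles with $l\le L$. Given reference systems $j$ with the same $s$ as the atom under study, we take

$$
\bar v(r)\approx\sum_j c_j\bar v_j(r),\qquad\text{where}\qquad \sum_j c_j\,\mathcal I(a_j)=\mathcal I(a) \tag{3}
$$

for every rotationally invariant polynomial $\mathcal I$ of degree at most $p$. There is no linear invariant, so for $p=1$ one reference suffices. This is the scheme of Ref. [2]. For $p=2$ the conditions are

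$$
\sum_jc_j=1,\qquad \sum_jc_jI_{l,j}=I_l\quad(1\le l\le L). \tag{4}
$$

Any finite family of environments then needs at most $L+1$ references. If these maximize the volume spanned by the vectors $(1,I_1,\dots,I_L)$, Cramer's rule gives $|c_j|\le1$. For sites of full cubic symmetry, three references cover all $l\le7$.

To state the error, let $P$ be the projection on angular momenta $l\le L$, and put $b=(d-s)/(2L+2)$. Let $\epsilon$ and $\tau$ bound the anisotropy and its omitted part in the systems compared,

$$
|\phi-\bar\phi|\le\epsilon,\qquad |\phi-P\phi|\le\tau\le\epsilon\qquad(r\le s+2b). \tag{5}
$$

Nothing is required to be small further out. The density response has a range $\xi=\hbar/\gamma$, where $\gamma>0$ depends only on $A$ and $T$. We put $\delta=e^{-b/\xi}$ and $\eta=\epsilon+\delta$.

The main result is the following. *There are rotationally invariant polynomials $V_k(r;a)$, homogeneous of degree $k$ in $a$ and common to all systems which have NS radius $s$ and satisfy (i)–(iii) and (5), such that for every $p$*

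$$
\max_{r\le s}\Big|\bar v(r)-\sum_{k=0}^pV_k(r;a)\Big|\le (C\eta)^{p+1}+C\eta(\tau+\delta). \tag{6}
$$

*The constant $C$ is independent of $p$, $L$, $\hbar$, and the surroundings.*

The polynomials need not be known, since they cancel in Eq. (3). The error of the scheme is therefore at most $1+\sum_j|c_j|$ times the right side of (6). For $L=0$ and $p=1$ this gives $C(\epsilon^2+e^{-(d-s)/\xi})$ for the scheme of Ref. [2]. Since $\delta$ is smaller than any power of $\hbar$, gradient corrections of all orders are carried over from the references.

As a first case we consider zero-temperature Thomas–Fermi theory with a point nucleus, where all constants can be found. Here $v=-\phi$, $\phi>0$, and $\nabla^2\phi=g(\phi)$ for $0<r\le s$, with $g(t)\propto t^{3/2}$. Let $w(r)$ be the compressed atom [10], that is, the spherical solution with the same nucleus and $w'(s)=0$. Put

$$
u=\bar\phi,\qquad u_s=u(s),\qquad I=\sum_{l\ge1}I_l,\qquad \theta=\big(\max_{r=s}\phi-\min_{r=s}\phi\big)/u_s .
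$$

For a spherical function $\kappa>0$, we let $R_l$ denote the regular solution of $(\nabla^2-\kappa)R_lY_{lm}=0$ with $R_l(s)=1$. It is positive and increasing. In the present case we take $\kappa=g'(w)$ and define radial functions $\chi_l$, which depend only on the nucleus and on $s$, by

$$
(-\nabla^2+\kappa)\chi_l=\kappa R_l^2/(4w),\qquad \chi_l'(s)=0 .
$$

*For arbitrary surroundings and all $r\le s$,*

$$
0\le w-\bar\phi\le \frac{I}{3u_s}, \tag{7}
$$

$$
\Big|\,w-\sum_{l\ge1} I_l\chi_l-\bar\phi\,\Big|\le\Big(\frac\theta4+\frac{\theta^2}{24}\Big)\frac{I}{u_s}. \tag{8}
$$

*If $l_0$ is the lowest multipole allowed by the site symmetry, the volume average of $w-\bar\phi$ is at most $I/[(2l_0+3)u_s]$.*

The proof uses the maximum principle, as is customary in this theory [11]. In particular, a regular spherical solution of $(-\nabla^2+c)z=f$ with $c>0$ and $z'(s)=0$ lies between the extreme values of $f/c$. The nucleus causes no difficulty, because its singularity cancels in all differences, leaving continuous functions with square-integrable gradients.

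We need two elementary relations. With $y=\sqrt{1+\Delta/t}$, direct expansion gives

$$
q(t,\Delta)\equiv g(t+\Delta)-g(t)-g'(t)\Delta=k\,g'(t)\frac{\Delta^2}{t},\qquad k=\frac{2y+1}{3(y+1)^2}. \tag{9}
$$

Here $0<k\le\frac13$. Also $|k-\frac14|\le|\Delta|/(12t)$, since $\frac14-k=(\Delta/t)(3y+1)/[12(y+1)^3]$. Secondly, if $z$ contains only angular momenta $l\ge l_0\ge1$, its angular r.m.s. value $N_z(r)$ satisfies

$$
N_z\nabla^2N_z\ge\overline{z\nabla^2z}+l_0(l_0+1)N_z^2/r^2 \tag{10}
$$

wherever it is positive. This follows by applying $\nabla^2$ to $\overline{z^2}$ and using $\overline{|\nabla z|^2}\ge N_z'^2+l_0(l_0+1)N_z^2/r^2$.

Let $\zeta=\phi-u$ and $N=N_\zeta$. Since $g$ is increasing, $\overline{\zeta\nabla^2\zeta}=\overline{\zeta[g(\phi)-g(u)]}\ge0$. Eq. (10) and comparison with $r^{l_0}$ then give $N^2\le I(r/s)^{2l_0}$. The averaged equation is

$$
\nabla^2u=g(u)+J,\qquad 0\le J=\overline{q(u,\zeta)}\le g'(u)N^2/(3u).
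$$

As $u'(s)=0$, it implies $u\ge u_s$. The difference $D=w-u$ satisfies $(-\nabla^2+c)D=J$ and $D'(s)=0$, where $c>0$ is the divided difference of $g$ between $u$ and $w$. Hence $D\ge0$. Convexity now gives $c\ge g'(u)$, and (7) follows. The bound on the volume average follows from $\int cD=\int J$, because $c\ge g'(u_s)$ and $J\le g'(u_s)I(r/s)^{2l_0}/(3u_s)$.

To obtain (8), note that the difference between $\phi$ and a rotated copy of it satisfies $\nabla^2z=cz$ with some $c>0$. Its modulus is therefore largest at $r=s$, and averaging over rotations gives $|\zeta|\le\theta u_s$ throughout the sphere. The variance obeys $I\le\theta^2u_s^2/4$, so by (7)

$$
\omega\equiv1-g'(u)/\kappa=1-\sqrt{u/w}\le D/(2u)\le\theta^2/24 .
$$

With $h=\sum a_{lm}R_lY_{lm}$, the function $\zeta-h$ vanishes at $r=0$ and $r=s$, and

$$
(-\nabla^2+\kappa)(\zeta-h)=\kappa\omega\zeta-[q(u,\zeta)-J].
$$

The r.m.s. value of the right side is at most $\kappa(\theta/3+\theta^2/24)\sqrt I$. Eq. (10), taken at the maximum of $N_{\zeta-h}$, gives $N_{\zeta-h}\le(\theta/3+\theta^2/24)\sqrt I$. Since $\overline{h^2}=\sum I_lR_l^2\le I$, we get $|N^2-\overline{h^2}|\le2I(\theta/3+\theta^2/24)$. Finally, $(-\nabla^2+\kappa)D=J+q(w,-D)$, so that

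$$
\frac1\kappa(-\nabla^2+\kappa)\Big(D-\sum I_l\chi_l\Big)=\frac1\kappa\Big(J-\frac{g'(u)N^2}{4u}\Big)+\frac{\omega N^2}{4\sqrt{uw}}+\frac{N^2-\overline{h^2}}{4w}+\frac{q(w,-D)}{\kappa}. \tag{11}
$$

In units of $I/u_s$ the four terms are bounded by $\theta/12$, $\theta^2/96$, $\theta/6+\theta^2/48$, and $\theta^2/108$. Their sum is at most $\theta/4+\theta^2/24$, and the maximum principle gives (8).

These formulas also show that the matching conditions are necessary. Compressed atoms with radii $s<s'$ differ by a regular solution of $\nabla^2z=cz$, $c>0$, with $s^2z'(s)=\int_s^{s'}g(w_{s'})r^2dr$. This difference is of first order in $s'-s$ and strictly increasing in $r$, so aligning the mean potentials does not remove it.

At equal $s$ and with $\sum c_j=1$, Eq. (8) gives the error of the mixture as $\sum_l(I_l-\sum_jc_jI_{l,j})\chi_l$, up to third-order terms. The $\chi_l$ are linearly independent, because $R_l^2\propto r^{2l}$ at the origin. The second-order error thus vanishes only if every $I_l$ is matched. In particular, it remains in the scheme of Ref. [2] whenever the atom and the reference have different $I_l$. The orders are collected in Table 1.

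We now turn to the proof of (6). The first step is to show that $n$ and $v$ are nearsighted [12] functionals of $\phi$. We claim that there are constants $\rho,M,\kappa_0>0$, independent of $\hbar$, with the following properties. Both $F=n[\phi]$ and $F=v[\phi]$ are analytic and bounded by $M$ for continuous complex $\phi$ within uniform distance $\rho$ of a real function bounded by $A$. They commute with rotations, and

$$
|F'[\phi]\psi\,(x)|\le M|\psi|_x,\qquad |\psi|_x\equiv\sup_y e^{-2|x-y|/\xi}|\psi(y)|, \tag{12}
$$

$$
n'[\phi]1\ge\kappa_0\qquad\text{for real }\phi\text{ with }|\phi|\le A. \tag{13}
$$

Rescaling lengths reduces the claim to $\hbar=1$. Consider first the density $n_0[v]$ of $H=-\nabla^2+v$, with $|\mathrm{Re}\,v|\le A+1$ and $|\mathrm{Im}\,v|\le\gamma$. We fix $\gamma\le\frac12$ so that $4\gamma(A+3)<\pi T$. The wedge $|\mathrm{Im}\,z|\le4\gamma(\mathrm{Re}\,z+A+3)$ then contains no pole of $f_T$, and $f_T$ decays exponentially along its boundary $\Gamma$.

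Following Combes and Thomas [13], we conjugate $H$ with $e^{\gamma|y-x|}$ for fixed $x$. In a normalized state of kinetic energy $k^2$, the expectation of the conjugated operator has real part at least $k^2-A-2$. Its imaginary part has modulus at most $2\gamma k+\gamma\le2\gamma(k^2+1)$. The numerical range thus lies inside the wedge, at a fixed positive distance from $\Gamma$. The conjugate of $\mathcal R=(H-z)^{-1}$ is therefore uniformly bounded on $\Gamma$.

On $\Gamma$ we also have $\mathrm{Im}\sqrt z>2\gamma$, so the free kernel satisfies $|\mathcal R_0(y,x)|\le e^{-2\gamma|x-y|}/(4\pi|x-y|)$. The identity $\mathcal R=\mathcal R_0-\mathcal Rv\mathcal R_0$ then gives $\int|\mathcal R(y,x)|^2e^{2\gamma|x-y|}dy\le C$. Consequently

$$
n_0[v](x)=n_0[0]+\frac{\lambda}{2\pi i}\oint_\Gamma f_T(z)\,(\mathcal Rv\mathcal R_0)(x,x)\,dz \tag{14}
$$

is bounded and analytic in $v$. In its derivative, $(\mathcal Rv\mathcal R_0)(x,x)$ is replaced by $\int\mathcal R(x,y)^2\psi(y)\,dy$. Thus $n_0$ satisfies (12) with some constant $M_0$.

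For real $v$, both $f_T(E)$ and $-f_T'(E)$ exceed a fixed multiple of $e^{-E/T}$ on the spectrum. The Feynman–Kac formula gives $e^{-H/T}(x,x)\ge e^{-(A+1)/T}(T/4\pi)^{3/2}$. Hence $0<n_1\le n_0[v]\le n_2$ and $-n_0'[v]1\ge2\kappa_0$, with fixed constants.

Assumption (iii) means that $v_{xc}$ is analytic within distance $n_1/2$ of $[n_1,n_2]$, with $|v_{xc}|\le\alpha$ there, and that $\alpha$ is so small that for some $\rho>0$

$$
\rho+\alpha<\min\{\gamma,\;n_1/(4M_0)\},\qquad \beta\equiv4\alpha M_0/n_1\le\min\{\tfrac12,\;\kappa_0/(2M_0)\}.
$$

By Cauchy's estimate, $\nu\mapsto v_{xc}(n_0[-\phi+\nu])$ is then a contraction of $\sup|\nu|\le\alpha$, with constant $\beta$. Its fixed point is analytic in $\phi$ and commutes with rotations. For a system obeying (ii) the density lies in $[n_1,n_2]$, so this fixed point is the actual exchange-correlation potential.

By the triangle inequality, $n_0'$ has norm at most $M_0$ with respect to each $|\cdot|_x$. The variation $\nu'=v_{xc}'n_0'(\nu'-\psi)$ therefore obeys $|\nu'|_x\le2\beta|\psi|_x$. This gives (12) for both $n$ and $v$. It also gives $n'1\ge2\kappa_0-2\beta M_0\ge\kappa_0$, which is (13).

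The second step is a linear estimate, which shows that data on the neutral sphere determine the solution although the response is nonlocal. We call $W(r)$ an envelope if it is positive, nondecreasing, constant for $r\le s$, and satisfies $W(r+t)\le e^{t/\xi}W(r)$ for $t\ge0$. We write $\|\psi\|_W=\sup|\psi|/W$, and $\|\psi\|$ when $W=1$. Eq. (12) implies $\|F'\psi\|_W\le M\|\psi\|_W$.

Let $B$ be the ball of radius $s+b$ or $s+2b$. Let $E$ extend a function on $B$ to all space by keeping it constant along rays. Let $K$ be $n'[u]$ for a real spherical $u$ with $|u|\le A$, or an average of such operators. Then $K$ commutes with rotations, and hence with $P$. From now on the $R_l$ are formed with the spherical function $\kappa=K1$, which lies between $\kappa_0$ and $M$.

Suppose that $\psi=P\psi$ has multipoles $a_{lm}$ at $r=s$ and that $\bar\psi'(s)=0$. We claim that, if $\xi/b$ is below a fixed constant,

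$$
\nabla^2\psi=KE\psi+Pf\ \text{ in }B\quad\Longrightarrow\quad \psi=S(h+Gf),\qquad h=\sum_{1\le l\le L,\,m}a_{lm}R_lY_{lm}. \tag{15}
$$

The linear operators $G$, $S$, and $S^{-1}$ commute with rotations and are bounded by $C$ in every envelope norm, uniformly in $L$.

We define $z=Gf$ as the regular solution of $(\nabla^2-\kappa)z=Pf$ which has $z=Pz$, is constant on $r=s$, and satisfies $\bar z'(s)=0$. We first show that $|z|\le C\|f\|$ out to $r=s+3b$. For $r\le s$ the maximum principle gives $|\bar z|\le\|f\|/\kappa_0$, and outward integration extends the bound on $\bar z$. The part $z-\bar z$ solves a Dirichlet problem for $r<s$, with a Green's function bounded by $1/(4\pi|x-y|)$. This kernel is square integrable and $P$ is an orthogonal projection, so $|z-\bar z|\le C\|f\|$ there.

For $r>s$ we use the components with $1\le l\le L$. They start from

$$
z_{lm}(s)=0,\qquad s^2z_{lm}'(s)=\int_0^sR_lf_{lm}\,r^2dr ,
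$$

where $R_l\le1$. The coefficient in their radial equation is at most $L(L+1)/s^2+M\le C/b^2$. Integration over a distance $3b$ therefore gives $|z_{lm}|\le Cb\,(\int |f_{lm}|^2r^2dr)^{1/2}$. Since $\sum_{l\le L,m}Y_{lm}^2=(L+1)^2$, the Schwarz inequality bounds their sum by $Cb(L+1)\|f\|\le C\|f\|$.

The values of $z$ and $\nabla z$ at $x$ are unchanged if $f$ is set to zero beyond the radius $\max(s,|x|)$. After this change $\|f\|\le W(|x|)\|f\|_W$. On a ball of radius $b$ about $x$ we use the standard gradient estimate $|\nabla z(x)|\le C(b^{-1}\sup|z|+b\sup|\nabla^2z|)$, together with $\|Pf\|\le(L+1)\|f\|$. The result is

$$
\|Gf\|_W+b\,\|\nabla Gf\|_W\le C\|f\|_W . \tag{16}
$$

The nonlocal part $K_1=KE-\kappa$ annihilates constants, and

$$
|E\psi(y)-\psi(x)|\le|x-y|\,e^{|x-y|/\xi}\,W(|x|)\,\|\nabla\psi\|_W .
$$

Hence (12) gives $\|K_1\psi\|_W\le M\xi\|\nabla\psi\|_W$. By (16), $K_1G$ has norm at most $C\xi/b\le\frac12$. Therefore $S=(1-GK_1)^{-1}=1+G(1-K_1G)^{-1}K_1$ is bounded, as is $S^{-1}$. The equation in (15) is equivalent to $\psi=h+G(K_1\psi+f)$, which proves the claim.

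The third step shows that systems with the same NS radius have nearby potentials. We may assume that $\eta$ is below any fixed constant, since otherwise (6) holds with $V_k=0$ and a larger $C$. In particular $\xi/b$ is small. We fix one of the systems, $\phi_0$, and put $u=\bar\phi_0$. We use the two envelopes

$$
W_0=e^{\max(r-s,0)/\xi},\qquad W_1=\epsilon+\delta^2W_0 .
$$

Since $W_1\ge1$ for $r\ge s+2b$, every system satisfies $|\phi-\bar\phi|\le CW_1$ in all space. Thus $|n[\phi]-n[\bar\phi]|\le CW_1$. Subtracting the averaged Poisson equations, we find that $z=\bar\phi-u$ obeys

$$
\nabla^2z=KEz+O(W_1)\quad(r<s+2b),\qquad z'(s)=0 .
$$

Here $K$ is the average of $n'$ along the segment from $u$ to $\bar\phi$, and we have used $|z-Ez|\le CW_1$. Eq. (15) with $h=0$ gives $|z|\le CW_1$ for $r\le s+2b$, and further out this bound is trivial. Thus

$$
\psi\equiv\phi-u\qquad\text{satisfies}\qquad |\psi|\le CW_1\ \text{ in all space}. \tag{17}
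$$

The last step replaces the surroundings by the multipoles. We now take $B$ to have radius $s+b$, and $K=n'[u]$. On $B$ we have $W_1\le\eta$, so $\|\psi\|$ and $\|P\psi\|$ are at most $C\eta$ there. Outside $B$ we have $\delta W_0\ge1$, so (17) gives $|\psi-E\psi|\le C\eta\delta W_0$. For $F=n$ or $v$ it follows that

$$
\|F[\phi]-F[u+E\psi]\|_{W_0}\le C\eta\delta . \tag{18}
$$

Let $Q_F(\psi)=F[u+E\psi]-F[u]-F'[u]E\psi$. Cauchy's estimate applied to (12) shows that $F'[u+E\psi]-F'[u]$ obeys (12) with $M$ replaced by $C\|\psi\|$, for $\|\psi\|\le\rho/2$. Hence, for such arguments and every envelope,

$$
\|Q_F(\psi_1)-Q_F(\psi_2)\|_W\le C\max(\|\psi_1\|,\|\psi_2\|)\,\|\psi_1-\psi_2\|_W . \tag{19}
$$

On $B$ the Poisson equation for $\psi$ reads

$$
\nabla^2\psi=KE\psi+Q_n(\psi)+f_0+f_1,\qquad f_0=n[u]-\overline{n[\phi_0]},\qquad f_1=n[\phi]-n[u+E\psi].
$$

The function $f_0$ is spherical and is the same for all systems. Both $\|f_0\|$ and $\|f_1\|$ are at most $C\eta$. Projecting with $P$ and using (15), we obtain

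$$
P\psi=S\big(h+G[Q_n(\psi)+f_0+f_1]\big). \tag{20}
$$

Solving this for $h$ shows that $\|h\|\le C\eta$. We compare (20) with the closed equation

$$
\Psi=S\big(h+G[Q_n(\Psi)+f_0]\big), \tag{21}
$$

in which the surroundings appear only through $h$.

By (19) we can fix $\rho_2\le\rho/2$ so that $SGQ_n$ has Lipschitz constant $\frac12$ on $\|\Psi\|\le\rho_2$, in every envelope norm. We then fix $\rho_1$ so that $\|Sh\|+\|SGf_0\|\le\rho_2/2$ whenever $\|h\|,\|f_0\|\le\rho_1$. For small $\eta$, iteration gives a unique solution $\Psi(h)$ in this ball for every complex $h$ of the form (15) with $\|h\|<\rho_1$. It is analytic in $h$, and by uniqueness it commutes with rotations. Subtracting (21) from (20) gives

$$
P\psi-\Psi=SG[Q_n(P\psi)-Q_n(\Psi)]+SG[Q_n(\psi)-Q_n(P\psi)+f_1].
$$

In the $W_0$ norm the first term is at most $\frac12\|P\psi-\Psi\|_{W_0}$. By (5), (18), and (19) the second is at most $C\eta(\tau+\delta)$. Hence

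$$
\|P\psi-\Psi\|_{W_0}\le C\eta(\tau+\delta). \tag{22}
$$

For $r\le s$, where $W_0=1$, Eqs. (18), (19), and (22) now give

$$
v[\phi]=v[u+E\Psi(h)]+v'[u]E(\psi-P\psi)+O\big(\eta(\tau+\delta)\big).
$$

The second term has zero spherical average, because $v'[u]$ commutes with rotations. The spherical average $U(r;h)$ of the first term is rotationally invariant, analytic, and bounded by $M$ for $\|h\|<\rho_1$. We take the $V_k$ to be the homogeneous terms of its Taylor series. Cauchy's estimate gives $|V_k|\le M(\|h\|/\rho_1)^k$. Since $\|h\|\le C\eta\le\rho_1/2$, summing over $k>p$ completes the proof of (6).

The omitted multipoles can be made small uniformly in $\hbar$. Since $\nabla^2\phi$ is bounded for $r<d$, $\phi$ is bounded in the Sobolev space $H^2$ on $r<(s+d)/2$. For $L\ge1$, $\phi-P\phi$ is then bounded in $H^2$ and is $O(1/L)$ in $H^1$. Agmon's inequality, $\|z\|^2\le C\|z\|_{H^1}\|z\|_{H^2}$, allows us to take $\tau=O(L^{-1/2})$. At a fixed anisotropy with $C\epsilon<1$, the right side of (6) therefore becomes arbitrarily small when $p$ and $L$ are taken large and $\hbar$ is then taken small.

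The bounds carry over to the band centers and band edges of partial-wave methods [14] in the sphere $s$. These are eigenvalues of the radial equation at a fixed logarithmic derivative. By the min–max principle they move by no more than the maximal error in $\bar v$.

At no point have the potentials been aligned. They are measured from the Fermi level, which is common to all atoms of a system. The shift in mean potential between two inequivalent atoms is therefore given directly by Eq. (3), with an error at most the sum of the two bounds. No separate construction of the energy zero is needed.

In practice $s$ and $a$ would be estimated, for example from superposed densities as in Ref. [2]. If the sphere is not exactly neutral, but $|\bar\phi'(s)|\le\epsilon$, the proof applies with a multiple of $R_0$ added to $h$. Eq. (6) then acquires the term $C|\bar\phi'(s)|$. Since $V_1=0$, a relative error $t\le1$ in $h$ changes $U$ by at most $Ct\eta^2$. Approximate multipoles thus already reduce the second-order bound in proportion to their accuracy.

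The scope of the result is limited in three ways. We have not bounded the error of such input estimates, and we have made no numerical tests. Nonlocal pseudopotentials are not included. Finally, $\xi$ grows as $1/T$, so (6) gives no useful number for the cold silicon and aluminum of Ref. [2].

Some remainder of the type $\delta$ is in fact unavoidable, as the zero-temperature electron gas shows. In linear response the screened potential of a charge decays as $Y(R)\propto\cos(2k_FR)/R^3$ [15]. A weak spherical shell of charge at $R>d$ has $\epsilon=0$, and produces the potential $(2rR)^{-1}\int_{R-r}^{R+r}tY(t)\,dt$. Suppose that finitely many functions of $r\le s$ spanned all these potentials. Expansion in $r$ would place all even derivatives of $RY(R)$ in a finite-dimensional space. Then $RY(R)$ would solve a linear differential equation with constant coefficients, which is incompatible with its algebraic decay. For this metal no finite set of descriptors is exact, even to first order.

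In summary, we have given a hierarchy of transferable spherical potentials with proven error bounds, covering both the radial variation and the energy zero. Its lowest member is the NS scheme, whose error is of second order in the anisotropy. Matching $L$ further numbers raises the order to three, and matching higher invariants gives any order, up to the remainder in Eq. (6). In Thomas–Fermi theory the second- and third-order bounds hold with explicit constants for arbitrary surroundings.

---

[1] J. Harris, Phys. Rev. B **31**, 1770 (1985); K. W. Jacobsen, J. K. Nørskov, and M. J. Puska, *ibid.* **35**, 7423 (1987); W. M. C. Foulkes and R. Haydock, *ibid.* **39**, 12520 (1989).

[2] K. Stokbro, N. Chetty, K. W. Jacobsen, and J. K. Nørskov, arXiv:cond-mat/9405018.

[3] L.-W. Wang and A. Zunger, Phys. Rev. B **51**, 17398 (1995).

[4] H. Li *et al.*, Nat. Comput. Sci. **2**, 367 (2022); L. Fu, arXiv:2612.42171.

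[5] T. J. Callow, S. B. Hansen, E. Kraisler, and A. Cangi, arXiv:2103.09928.

[6] F. Q. Nazar and C. Ortner, arXiv:1509.06753; A. Levitt, arXiv:1810.03342.

[7] J. Thomas, H. Chen, and C. Ortner, arXiv:2106.12572.

[8] A. P. Bartók, R. Kondor, and G. Csányi, Phys. Rev. B **87**, 184115 (2013); R. Drautz, *ibid.* **99**, 014104 (2019).

[9] A. Vanderbauwhede and S. A. van Gils, J. Funct. Anal. **72**, 209 (1987); for nonlocal equations, G. Faye and A. Scheel, Trans. Amer. Math. Soc. **370**, 5843 (2018).

[10] J. C. Slater and H. M. Krutter, Phys. Rev. **47**, 559 (1935); R. P. Feynman, N. Metropolis, and E. Teller, *ibid.* **75**, 1561 (1949).

[11] E. H. Lieb and B. Simon, Adv. Math. **23**, 22 (1977).

[12] E. Prodan and W. Kohn, Proc. Natl. Acad. Sci. USA **102**, 11635 (2005).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] O. K. Andersen, Phys. Rev. B **12**, 3060 (1975).

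[15] J. S. Langer and S. H. Vosko, J. Phys. Chem. Solids **12**, 196 (1960).

**Table 1.** Error of the spherically averaged Thomas–Fermi potential within the neutral sphere, including the energy zero. The last column evaluates Eqs. (7) and (8) for $\theta=0.2$, using $I\le\theta^2u_s^2/4$.

| Approximation | Error | Bound for $\theta=0.2$ |
|---|---|---|
| Compressed atom with radius $s'\ne s$ | first order in $s'-s$ | — |
| NS radius only, $w$ | $\le I/(3u_s)$ | $3.4\times10^{-3}\,u_s$ |
| NS radius and invariants, $w-\sum_lI_l\chi_l$ | $\le(\theta/4+\theta^2/24)\,I/u_s$ | $5.2\times10^{-4}\,u_s$ |
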